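\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage{stmaryrd}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathbf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\f}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iv}[1]{\llbracket #1 \rrbracket}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Th}{Th}

\journal{-}

\begin{document}

\begin{frontmatter}

\title{Deciding termination in chip-firing and synchronous dataflow}
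\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the halting problem of Bj\"orner and Lov\'asz for chip-firing is $\NP$-complete on simple digraphs, and that the reachability problem is $\coNP$-complete. Both results hold already for outerplanar digraphs in which every vertex has out-degree two.

The proofs realize the atoms of the periodic $\ell$-pregroups $\m F_n(\ZZ)$ by small networks. The same method determines the complexity of the two basic analysis problems for synchronous dataflow graphs (weighted marked graphs). Liveness is $\coNP$-complete, even on a single cycle, and throughput is $\PSPACE$-complete, even when all durations are $1$. In both cases the rates and markings may be written in unary.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s: intro}

A \emph{chip configuration} on a finite digraph $G=(V,E)$ is a map $\sigma\colon V\to\NN=\{0,1,2,\dots\}$. A vertex $v$ may \emph{fire} when $\sigma(v)$ is at least its out-degree $\deg(v)$, and it then sends one chip along each of its outgoing arcs. A \emph{game} is a sequence of firings, and a configuration is \emph{stable} if no vertex may fire. These games were introduced for undirected graphs in \cite{BLS} and for digraphs in \cite{BL}, and they are closely related to the abelian sandpile model \cite{Dh}. Whether a game comes to an end depends only on the initial configuration, and the \emph{halting problem} asks whether it does. The \emph{reachability problem} asks whether some game leads from one given configuration to another.

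On simple undirected graphs \cite{Ta}, and more generally on simple Eulerian digraphs \cite{BL}, terminating games have polynomial length, so halting can be decided by playing. In \cite{Er} it is shown that on general digraphs they can be exponentially long. Bj\"orner and Lov\'asz \cite{BL} gave an exponential algorithm for the halting problem and asked whether there is a polynomial one. The closest earlier result to ours is due to Farrell and Levine \cite{FL}, who proved $\NP$-completeness for multigraphs whose arc multiplicities are written in binary. Their proof depends on exponentially large multiplicities and leaves open the case of \emph{simple} digraphs, those without loops or parallel arcs. As for reachability, in \cite{HKT} it is shown that the problem lies in $\coNP$. In \cite{To} it is shown, again for binary multiplicities, that a polynomial algorithm would collapse the polynomial hierarchy to $\NP$. Our main goal is to settle the complexity of both problems on simple digraphs.

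A similar gap exists for \emph{synchronous dataflow graphs} \cite{LM}, a standard model of signal processing that goes back to \cite{KM} and is known in Petri net theory under the names of weighted marked graphs, weighted event graphs and weighted T-systems \cite{TCCS}. Here tokens sit on the arcs, and a firing consumes and produces prescribed numbers of them. One asks whether the graph is \emph{live}, meaning that all vertices can keep firing, and what its \emph{throughput} is when firings take time. If all rates are $1$, both problems are solvable in polynomial time \cite{CHEP,Re}. For general rates the exact methods take exponential time in the worst case \cite{LM,Gh}, while the polynomial ones give a sufficient condition for liveness \cite{MM} or a lower bound on the throughput \cite{BHMM}. To the best of our knowledge, the complexity of both problems has remained open.

\medskip

We prove that on simple digraphs the halting problem is $\NP$-complete (Theorem~\ref{t: halting}) and the reachability problem is $\coNP$-complete (Theorem~\ref{t: reach}). The digraphs in our reduction are outerplanar, with all out-degrees equal to $2$ and all in-degrees at most $3$, and the initial configuration is a stable one with a single chip added. For dataflow graphs, we prove that liveness is $\coNP$-complete, even on a single cycle (Theorem~\ref{t: live}), and that throughput is $\PSPACE$-complete, even with unit durations (Theorem~\ref{t: throughput}). None of these lower bounds needs large rates, multiplicities or markings.

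The method comes from the work of Galatos and Santschi \cite{GS} on lattice-ordered pregroups ($\ell$-pregroups). Their axiomatization of the variety generated by the algebra $\m F_n(\ZZ)$ of $n$-periodic order-preserving maps on $\ZZ$ rests on two facts about its \emph{atoms}, the maps that move one residue class up by one and fix everything else. First, a single atom generates the whole algebra, because its conjugates under translation can be multiplied together to build the other elements. Second, atoms of different periods generate elements whose period is the least common multiple. We read these facts as statements about networks. By the first, a network model needs only one small component for each period in order to compute periodic maps. By the second, a short series of such components can have an exponentially long period. The following three statements make this precise.
\begin{enumerate}
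\item The fixed points of a short product of atoms of small periods can encode the satisfying assignments of any given formula. (Proposition~\ref{p: hard})
\item A path whose two ends lead to a common exit transmits chips according to the order dual of an atom. As a result, a ring of such paths can run through the integers until it meets a fixed point of any given product of atoms. (Lemma~\ref{l: bead} and Proposition~\ref{p: necklace})
\item Two consecutive arcs of a dataflow graph, with rates $n-1$ and $n$, transmit tokens according to an atom or its dual. (Lemma~\ref{l: floors})
\end{enumerate}
The first two give the results on chip-firing, and the first and third give the result on liveness. For throughput we use the third to impose a penalty on every path that fails a congruence test.

Several other ingredients are borrowed. The encoding of truth assignments by residues is that of Stockmeyer and Meyer \cite{SM}. The view of a sandpile network as a device that computes a monotone map is developed in \cite{HLW}, and periodic maps and their residuals are used to model dataflow graphs in \cite{CHB}. Our liveness result is related to the theorem of Lagarias \cite{La} that integer programming with two variables per inequality is $\NP$-complete. Finally, our $\PSPACE$ lower bound follows G\"oller and Lohrey \cite{GL} in combining serializability with Chinese remainder representations.

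In Section~\ref{s: atoms} we establish the identities between atoms that we need and construct the hard products. In Section~\ref{s: chips} we realize these products by chip-firing and prove the main result. Section~\ref{s: live} deals with liveness. In Section~\ref{s: throughput} we express the throughput as a cycle ratio in an exponentially large graph, which gives the upper bound, and we then prove the matching lower bound.

\section{Atoms and their products}\label{s: atoms}

In this section we express the atoms of $\m F_n(\ZZ)$ in two ways, one for each kind of network, and we construct the products of atoms that are used in the reductions.

The $\ell$-pregroup $\m F(\ZZ)$ consists of the order-preserving finite-to-one maps on $\ZZ$. It is ordered pointwise and its product is composition, so in $fg$ the map $g$ acts first. Each $f$ has the two residuals
\[
f^\ell(y)=\min\{x : y\leq f(x)\}\quad\text{and}\quad f^r(y)=\max\{x : f(x)\leq y\}.
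\]
We write $\s$ for the translation $x\mapsto x+1$. The maps that commute with $\s^n$ form the subalgebra $\m F_n(\ZZ)$; see \cite{GG,GS,GS2} for the theory of these algebras. A product of elements of $\m F_{n_1}(\ZZ),\dots,\m F_{n_K}(\ZZ)$ lies in $\m F_N(\ZZ)$, where $N=\lcm\{n_1,\dots,n_K\}$.

For a statement $P$, let $\iv{P}$ be $1$ if $P$ holds and $0$ otherwise. For $n\geq2$ and $a\in\ZZ$ we define
\[
c_{n,a}(x):=x+\iv{x\equiv a \bmod n}\quad\text{and}\quad d_{n,a}(x):=x-\iv{x\equiv a\bmod n}.
\]
The maps $c_{n,a}$ are the covers of the identity in $\m F_n(\ZZ)$, called $n$-atoms in \cite{GS}. We call them \emph{atoms}, and we call the maps $d_{n,a}$ \emph{coatoms}. The next lemma is an explicit instance of the generation results in Section~3 of \cite{GS}.

\begin{lemma}\label{l: coatoms}
For all $n\geq2$ and $a\in\ZZ$ we have $c_{n,a}=\s\, d_{n,a+n-1}\cdots d_{n,a+2}\,d_{n,a+1}$.
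\end{lemma}

\begin{proof}
Let $x\equiv a+j\bmod n$, where $0\leq j\leq n-1$. If $j=0$, then none of the coatoms moves $x$. If $j\geq1$, then the coatoms that act before $d_{n,a+j}$ fix $x$, and $d_{n,a+j}$ sends it to $x-1$. The remaining coatoms move only the classes of $a+j+1,\dots,a+n-1$, so they fix $x-1$. Thus the product of the coatoms maps $x$ to $c_{n,a}(x)-1$.
\end{proof}

Atoms and coatoms can also be obtained by rounding twice. We set
\[
\f_{n,a}(x):=\Big\lfloor \frac{(n-1)x+a}{n}\Big\rfloor .
\]

\begin{lemma}\label{l: floors}
Let $n\geq2$, $a\in\ZZ$ and $\f=\f_{n,a}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\f^r(y)=\big\lfloor\frac{ny+n-1-a}{n-1}\big\rfloor$ and $\f^\ell(y)=\big\lfloor\frac{ny+n-2-a}{n-1}\big\rfloor$.
\item $\f^r\f=c_{n,a}$ and $\f^\ell\f=d_{n,a+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\f(x)\leq y$ iff $(n-1)x+a\leq ny+n-1$, which gives the first formula. Also, $y\leq\f(x)$ iff $ny\leq(n-1)x+a$, so $\f^\ell(y)=\lceil (ny-a)/(n-1)\rceil$, which gives the second.

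(2) We have $\f(x+1)=\f(x)$ iff $n$ divides $(n-1)x+a$, that is, iff $x\equiv a\bmod n$. So the non-empty fibers of $\f$ are the pairs $\{x,x+1\}$ with $x\equiv a\bmod n$, and singletons. The maps $\f^r\f$ and $\f^\ell\f$ send each point to the largest and to the smallest element of its fiber, respectively.
\end{proof}

Since no atom moves a point down, a product $h=c_{n_K,a_K}\cdots c_{n_1,a_1}$ satisfies $h\geq\id$, and
\begin{equation}\label{e: fix}
h(x)=x\iff x\not\equiv a_i\bmod n_i\ \text{ for all } i .
\end{equation}
Deciding whether such an $x$ exists is the problem of simultaneous incongruences, which is $\NP$-complete; see \cite{SM} and \cite[Problem AN2]{GJ}. We need a version with small moduli and with some control near $0$, so we give the reduction.

\begin{proposition}\label{p: hard}
From a formula $\Phi$ in $3$-conjunctive normal form one can compute in polynomial time a list of pairs $(n_i,a_i)$, written in unary, with $n_i\geq3$ and $0\leq a_i<n_i$, such that the list begins with $(4,1),(4,3)$ and the product $h$ of the corresponding atoms has the following properties.
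\begin{enumerate}[label=\textup{(\arabic*)}]
\item $h$ has a fixed point if and only if $\Phi$ is satisfiable.
\item $h(0)=1$ and $h(-1)>-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that no clause is empty. After adding a new variable $z$ and the clause $\neg z$, we may also assume that setting all variables to true does not satisfy $\Phi$. Let $\Phi$ have $k$ variables, and associate with them the first $k$ odd primes; these are bounded by a polynomial in $k$. An integer $x$ determines the assignment in which a variable is true iff its prime divides $x$. By the Chinese remainder theorem, every assignment is determined by some even integer.

For a clause $C$, let $n_C$ be twice the product of the primes of its variables, of which there are at most three. Whether $x$ satisfies $C$ depends only on $x\bmod n_C$. After $(4,1)$ and $(4,3)$, we list all pairs $(n_C,a)$ such that $0\leq a<n_C$, $a$ is even and $a$ does not satisfy $C$. The list has polynomial size in unary.

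By \eqref{e: fix}, the fixed points of $h$ are the even integers that satisfy every clause. This proves (1), and it shows that $-1$ is not fixed, so $h(-1)>-1$. The point $0$ is not fixed either, as it makes all variables true. The first two atoms fix $0$, so a later one moves it to $1$. Since all atoms after the first two fix the odd integers, we get $h(0)=1$.
\end{proof}

\section{Chip-firing on simple digraphs}\label{s: chips}

In this section we construct a digraph that computes a coatom, we join copies of it into a ring, and we derive the complexity of halting and reachability. All input digraphs are simple and strongly connected and have at least two vertices.

We begin with the least action principle. It is well known (see \cite{BL,FL}), and we include its short proof.

\begin{lemma}\label{l: least}
For a configuration $\sigma$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
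\item Some game leads from $\sigma$ to a stable configuration.
\item There is $u\colon V\to\NN$ such that, for all $v\in V$,
\[
\sigma(v)+\sum_{(w,v)\in E}u(w)-\deg(v)\,u(v)<\deg(v).
\]
\item There is no infinite game from $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b) Let $u(v)$ be the number of times that $v$ fires in the game.

(b)$\Rightarrow$(c) We show that no game fires any vertex $v$ more than $u(v)$ times. Otherwise, consider the first firing that exceeds this bound, say at $v$. Just before it, $v$ has fired exactly $u(v)$ times and every $w$ has fired at most $u(w)$ times. By (b), $v$ then holds fewer than $\deg(v)$ chips, a contradiction.

(c)$\Rightarrow$(a) Keep firing for as long as possible.
\end{proof}

We say that $\sigma$ \emph{halts} if it satisfies these conditions.

\subsection{Beads}

For $n\geq3$, an \emph{$n$-bead} consists of vertices $v_1,\dots,v_{n-1}$ and of the arcs from each $v_j$ to $v_{j-1}$ and to $v_{j+1}$. Here $v_0$ and $v_n$ both stand for a single vertex outside the bead, called its \emph{exit}; see Figure~\ref{f: bead}. We call $v_1$ the \emph{entrance}.

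For $1\leq j\leq n-1$, let $\beta_j$ be the configuration with no chip on $v_j$ and one chip on every other vertex of the bead. Let $\beta_0$ have one chip on every vertex of the bead. We read the index of $\beta_j$ modulo $n$. These configurations are stable; they are the familiar recurrent states of the sandpile on a cycle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,vx/.style={circle,draw,inner sep=0pt,minimum size=8mm}]
\node[vx] (1) at (0,0) {$v_1$};
\node[vx] (2) at (1.8,0) {$v_2$};
\node[vx] (3) at (3.6,0) {$v_3$};
\node[vx] (4) at (5.4,0) {$v_4$};
\node[vx,dashed] (e) at (7.4,0) {\scriptsize exit};
\foreach \a/\b in {1/2,2/3,3/4}{
\draw[->] (\a) to[bend left=20] (\b);
\draw[->] (\b) to[bend left=20] (\a);}
\draw[->] (4) -- (e);
\draw[->] (1) to[bend right=30] (e);
\end{tikzpicture}
\caption{A $5$-bead. In a necklace, the exit is the entrance of the next bead.}
\label{f: bead}
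\end{figure}

\begin{lemma}\label{l: bead}
Let $a,x,x'\in\ZZ$ with $x\leq x'$. Suppose that an $n$-bead holds $\beta_{a-x}$, together with at least $x'-x$ additional chips on its entrance. Then there is a game inside the bead that uses up exactly $x'-x$ of the additional chips, replaces $\beta_{a-x}$ by $\beta_{a-x'}$, and sends $d_{n,a}(x')-d_{n,a}(x)$ chips to the exit. If $x'=x+1$, this game is non-empty unless $a-x\equiv1\bmod n$.
\end{lemma}

\begin{proof}
Additional chips never prevent a firing, so we may use them one at a time and assume that $x'=x+1$. Let $j\equiv a-x\bmod n$, where $1\leq j\leq n$. Then
\[
d_{n,a}(x+1)-d_{n,a}(x)=1-\iv{j=1}+\iv{j=n}.
\]
If $j=1$, the additional chip turns $\beta_1$ into $\beta_0$ without any firing, and no chip leaves.

If $j\geq2$, we fire $v_1,\dots,v_{j-1}$ in this order. Each of them has two chips available when its turn comes. Afterwards, each of $v_1,\dots,v_{j-2}$ has regained one chip from its successor, while $v_{j-1}$ has regained none. The vertex $v_1$ has sent one chip to the exit. The chip sent from $v_{j-1}$ to $v_j$ fills the empty vertex if $j<n$, and it reaches the exit if $j=n$. So the bead now holds $\beta_{j-1}$, and $1+\iv{j=n}$ chips have left.
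\end{proof}

\subsection{Necklaces}

Given $n_1,\dots,n_K\geq3$ with $K\geq3$, we take an $n_i$-bead for each $i$ and we let the exit of the $i$th bead be the entrance of the next one, cyclically. We call the resulting digraph a \emph{necklace}. It is simple and strongly connected, its out-degrees are all $2$, and its in-degrees are at most $3$. Its underlying graph consists of a cycle through all the vertices, together with chords that join consecutive entrances, so it is outerplanar.

Now consider a product
\[
f=f_K\cdots f_1,\qquad\text{where } f_i=\s^{t_i}d_{n_i,a_i}\text{ and } t_i,a_i\in\ZZ,
\]
and assume that $f\geq\id$. For $x\in\ZZ$ we set $x_1:=x$ and $x_{i+1}:=f_i(x_i)$, so $x_{K+1}=f(x)$. We define the configuration $\sigma_x$ on the necklace by placing $\beta_{a_i-x_i}$ on the $i$th bead, for each $i$, and $f(x)-x$ additional chips on the entrance of the first bead.

\begin{proposition}\label{p: necklace}
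Let $x\in\ZZ$ and $N=\lcm\{n_1,\dots,n_K\}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\sigma_{x+N}=\sigma_x$.
\item If $f(x)=x$, then $\sigma_x$ is stable.
\item If $f(x)>x$, then some game leads from $\sigma_x$ to $\sigma_{x+1}$. It can be taken to be non-empty unless $a_1-x\equiv1\bmod n_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every $f_i$ lies in $\m F_N(\ZZ)$, so replacing $x$ by $x+N$ adds $N$ to each $x_i$.

(2) In this case no vertex holds more than one chip.

(3) We set $x'_1:=x+1$ and $x'_{i+1}:=f_i(x'_i)$. Then $x_i\leq x'_i$ and
\[
x'_{i+1}-x_{i+1}=d_{n_i,a_i}(x'_i)-d_{n_i,a_i}(x_i).
\]
As $f(x)>x$, the first entrance holds at least $1=x'_1-x_1$ additional chip. We apply Lemma~\ref{l: bead} to the beads in order. The $i$th bead uses up $x'_i-x_i$ chips, passes to $\beta_{a_i-x'_i}$, and sends $x'_{i+1}-x_{i+1}$ chips to the next entrance. At the end, the number of additional chips on the first entrance is
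\[
(f(x)-x-1)+(f(x+1)-f(x))=f(x+1)-(x+1),
\]
so we have reached $\sigma_{x+1}$. The last assertion follows from the last assertion of Lemma~\ref{l: bead}, applied to the first bead.
\end{proof}

\subsection{Halting and reachability}

We can now prove the main result of the paper.

\begin{theorem}\label{t: halting}
The halting problem for chip-firing on strongly connected simple digraphs is $\NP$-complete. It remains so on necklaces, for configurations in which one vertex holds two chips and every other vertex holds at most one.
\end{theorem}

\begin{proof}
A system of linear inequalities that is solvable over $\NN$ has a solution of polynomial size \cite{Pa}. So the problem is in $\NP$, by Lemma~\ref{l: least}(b).

For hardness, let $\Phi$ be a formula and let $h$ be the product given by Proposition~\ref{p: hard}. Applying Lemma~\ref{l: coatoms} to each of its atoms, we write $h=f_K\cdots f_1$, where $f_i=\s^{t_i}d_{n_i,a_i}$ and $t_i\in\{0,1\}$. The moduli are in unary, so the corresponding necklace and the configurations $\sigma_0$ and $\sigma_{-1}$ can be computed in polynomial time.

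The first atom of $h$ is $c_{4,1}$, so $f_1=d_{4,2}$. Since $h(0)=1$, the configuration $\sigma_0$ has $\beta_2$ and one additional chip on the first bead, so it is of the stated form. Also, $h(-1)>-1$ and $2-(-1)\not\equiv1\bmod4$. So, by Proposition~\ref{p: necklace}(3),
\begin{equation}\tag{$\ast$}\label{e: back}
\text{a non-empty game leads from $\sigma_{-1}$ to $\sigma_0$.}
\end{equation}

If $\Phi$ is satisfiable, then $h$ has a fixed point. By periodicity, it has a least fixed point $x\geq0$. By Proposition~\ref{p: necklace}, a game leads from $\sigma_0$ through $\sigma_1,\sigma_2,\dots$ to the stable configuration $\sigma_x$, so $\sigma_0$ halts.

If $\Phi$ is not satisfiable, then $h(x)>x$ for all $x$. So a game leads from $\sigma_0$ to $\sigma_{N-1}=\sigma_{-1}$. Together with \eqref{e: back}, this gives a non-empty game from $\sigma_0$ to itself. It can be repeated forever, so $\sigma_0$ does not halt.
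\end{proof}

\begin{theorem}\label{t: reach}
The reachability problem for chip-firing on strongly connected simple digraphs is $\coNP$-complete. It remains so on necklaces.
\end{theorem}

\begin{proof}
In \cite{HKT} it is proved that chip-firing reachability on arbitrary digraphs is in $\coNP$. For hardness we use the instance from the previous proof. If $\Phi$ is not satisfiable, we saw that $\sigma_{-1}$ is reachable from $\sigma_0$. Conversely, if $\sigma_{-1}$ is reachable from $\sigma_0$, then \eqref{e: back} yields an infinite game from $\sigma_0$, so $\Phi$ is not satisfiable.
\end{proof}

\begin{remark}
The restrictions on the digraph in Theorem~\ref{t: halting} cannot be tightened, unless $\mathsf P=\NP$. A strongly connected digraph is Eulerian if all its out-degrees are $1$, or if all its out-degrees are $2$ and all its in-degrees are at most $2$. A strongly connected simple digraph whose underlying graph is a tree is Eulerian as well. In these cases halting is decidable in polynomial time \cite{BL}. Thus the bounds on the degrees are optimal, and so is the treewidth, which is $2$ for necklaces. Our method says nothing about Eulerian multigraphs with binary multiplicities.
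\end{remark}

\section{Liveness of dataflow graphs}\label{s: live}

In this section we show that a single cycle of a dataflow graph can compute any product of atoms, and we deduce the complexity of liveness.

A \emph{dataflow graph} is a finite digraph, possibly with loops and parallel arcs, whose vertices are called \emph{actors}. Each arc $e$ carries two \emph{rates} $p_e,q_e\geq1$ and a \emph{marking} $m_e\geq0$, all of them integers. Initially $e$ holds $m_e$ tokens. An actor is \emph{enabled} if each of its incoming arcs $e$ holds at least $q_e$ tokens. It may then fire, removing $q_e$ tokens from each incoming arc $e$ and adding $p_e$ tokens to each outgoing arc $e$. Note that firing one actor never disables another.

The graph is \emph{live} if there is a firing sequence in which every actor occurs infinitely often. It is \emph{consistent} if there are positive integers $\nu_v$ such that $p_e\nu_u=q_e\nu_v$ for every arc $e=(u,v)$.

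With an arc $e=(u,v)$ we associate the map
\[
f_e(x):=\Big\lfloor\frac{p_ex+m_e}{q_e}\Big\rfloor ,
\]
which lies in $\m F(\ZZ)$ and sends $\NN$ into $\NN$. After $x$ firings of $u$ and $y$ firings of $v$, the arc holds at least $q_e$ tokens iff $y<f_e(x)$. For a walk $\gamma=e_1\cdots e_k$ we write $f_\gamma:=f_{e_k}\cdots f_{e_1}$. The following criterion is a form of the classical reduction of liveness to cycles; see \cite{KM,TCCS}.

\begin{lemma}\label{l: dead}
A dataflow graph fails to be live if and only if there are a directed cycle $e_1\cdots e_k$ and numbers $x_1,\dots,x_k\in\NN$ such that $f_{e_i}(x_i)\leq x_{i+1}$ for all $i$, where $x_{k+1}=x_1$. For a given cycle $\gamma$, such numbers exist iff $f_\gamma(x)\leq x$ for some $x\in\NN$.
\end{lemma}

\begin{proof}
Suppose that such a cycle and numbers are given, and let $v_i$ be the tail of $e_i$. We claim that no $v_i$ ever fires more than $x_i$ times. Otherwise, consider the first firing that exceeds this bound, say at $v_{i+1}$. At that moment $v_i$ has fired at most $x_i$ times, so $x_{i+1}<f_{e_i}(x_i)$, a contradiction. Hence the graph is not live.

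Conversely, suppose that the graph is not live. Go through the actors in cyclic order forever, firing each one that is enabled at its turn. The set $W$ of actors that fire only finitely often is non-empty. For $v\in W$, let $x_v$ be the number of its firings. After these firings, $v$ is never enabled, and the numbers of tokens on its incoming arcs do not decrease. So some incoming arc $e=(u,v)$ holds fewer than $q_e$ tokens from then on. It follows that $u\in W$ and $f_e(x_u)\leq x_v$. Following such arcs backwards inside $W$, we find the required cycle.

The last assertion holds because the maps $f_e$ preserve the order and send $\NN$ into $\NN$.
\end{proof}

\begin{theorem}\label{t: live}
Liveness of dataflow graphs is $\coNP$-complete. It remains so for consistent graphs that consist of a single cycle, with all rates and markings written in unary.
\end{theorem}

\begin{proof}
The condition $f_e(x)\leq y$ is the linear inequality $p_ex+m_e<q_e(y+1)$. So, by Lemma~\ref{l: dead} and \cite{Pa}, a failure of liveness has a certificate of polynomial size.

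For hardness, let $(n_i,a_i)$, $1\leq i\leq K$, be the list that Proposition~\ref{p: hard} provides for $\Phi$. We form a cycle $\gamma$ with $2K$ arcs, in which the $i$th pair of arcs has the triples $(p,q,m)$ equal to
\[
(n_i-1,\;n_i,\;a_i)\quad\text{and}\quad(n_i,\;n_i-1,\;n_i-1-a_i).
\]
The markings are non-negative because $0\leq a_i<n_i$. Let $N=\lcm\{n_1,\dots,n_K\}$. The graph is consistent, with $\nu=N(n_i-1)/n_i$ in the middle of the $i$th pair and $\nu=N$ at all other actors.

By Lemma~\ref{l: floors}, the $i$th pair computes $c_{n_i,a_i}$, so $f_\gamma=h$. Since $h\geq\id$ and $h$ is periodic, Lemma~\ref{l: dead} shows that the graph is live iff $h$ has no fixed point. This holds iff $\Phi$ is not satisfiable.
\end{proof}

\section{Throughput of dataflow graphs}\label{s: throughput}

In this section we show that the throughput problem is $\PSPACE$-complete. Throughout, dataflow graphs are strongly connected and consistent and have at least one arc, and each actor $v$ has an integer \emph{duration} $\tau_v\geq1$.

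In the \emph{self-timed execution}, every firing starts as early as possible. It consumes its tokens when it starts and produces its tokens when it ends. Let $X_v(t)$ be the number of firings of $v$ that start at or before time $t\in\ZZ$. Then $X_v(t)=0$ for $t<0$, and
\begin{equation}\label{e: rec}
X_v(t)=\min_{e=(u,v)}f_e\big(X_u(t-\tau_u)\big)\qquad\text{for } t\geq0 .
\end{equation}
The \emph{throughput} of $v$ is $\Th(v):=\lim_{t\to\infty}X_v(t)/t$; we will see that the limit exists. The \emph{throughput problem} asks, given the graph, $v$ and a rational number $\lambda$, whether $\Th(v)\geq\lambda$.

In this model the firings of an actor may overlap in time. Some authors forbid this, which amounts to giving each actor a \emph{unit loop}, a loop with $p=q=m=1$. Our results hold under both conventions.

\subsection{Walks and cycle ratios}

The \emph{duration} of a walk is the sum of the durations of the tails of its arcs. We call a walk \emph{$t$-minimal} if its duration exceeds $t$, but no longer does so when the first arc is deleted. Order-preserving maps on $\ZZ$ preserve finite minima. Hence induction on $t$ in \eqref{e: rec} gives, for $t\geq0$,
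\begin{equation}\label{e: walks}
X_v(t)=\min\{f_\gamma(0) : \gamma\text{ is a $t$-minimal walk that ends in } v\}.
\end{equation}

By consistency, $f_e(x+\nu_u)=f_e(x)+\nu_v$ for each arc $e=(u,v)$. So we can define a finite digraph $U$ whose vertices are the pairs $(v,x\bmod\nu_v)$. For each $e=(u,v)$ and each $x\bmod\nu_u$, it has an arc from $(u,x)$ to $(v,f_e(x))$, with \emph{gain} $f_e(x)/\nu_v-x/\nu_u$ and \emph{time} $\tau_u$. Every vertex of $U$ has an outgoing arc, so $U$ has cycles. Let $\rho$ be the least ratio of total gain to total time over these cycles. The next proposition is a variant of the usual computation of the throughput by expansion; compare \cite{Re,LM}.

\begin{proposition}\label{p: ratio}
We have $\Th(v)=\nu_v\rho$ for every actor $v$. In particular, the throughput problem is in $\PSPACE$, even when all numbers are written in binary.
\end{proposition}

\begin{proof}
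The constants implicit in $O(1)$ below depend only on the graph. A $t$-minimal walk $\gamma$ from $u$ to $v$ lifts to a walk in $U$ that starts at $(u,0)$ and has gain $f_\gamma(0)/\nu_v$ and time $t+O(1)$. The lift decomposes into cycles and a path, so its gain is at least $\rho t-O(1)$. By \eqref{e: walks}, $X_v(t)\geq\nu_v\rho t-O(1)$.

For the opposite inequality, fix a cycle of $U$ with ratio $\rho$. Consider a walk in $U$ that goes around this cycle sufficiently often and then follows the lift of a fixed path to $v$. Let $\gamma$ be the $t$-minimal final segment of its projection. The corresponding segment in $U$ starts at some $(u,x)$ with $0\leq x<\nu_u$, and it has gain $\rho t+O(1)$. Hence
\[
X_v(t)\leq f_\gamma(0)\leq f_\gamma(x)=\nu_v\rho t+O(1).
\]

Suitable numbers $\nu_v$ can be computed in polynomial time, by propagating the ratios of the rates along a spanning tree and clearing denominators. So $U$ has at most exponentially many vertices. To verify that $\nu_v\rho<\lambda$, we guess a closed walk of at most that length, arc by arc. We store only its first and current vertices, its length, its gain and its time. This takes polynomial space, and the claim follows from Savitch's theorem.
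\end{proof}

\subsection{Periodic automata}

A \emph{periodic automaton} is a finite digraph, possibly with loops and parallel arcs, whose vertices are called \emph{states} and whose arcs are called \emph{transitions}. Each transition has a \emph{guard} $(n,a)$, where $n\geq2$ is written in unary and $a$ is a residue modulo $n$. An integer $x$ \emph{satisfies} this guard if $x\equiv a\bmod n$. A \emph{run from time} $x\in\ZZ$ is a finite or infinite walk $e_0e_1\cdots$ such that $x+i$ satisfies the guard of $e_i$, for all $i$.

We will use the following two known results, which are combined in the same way in \cite{GL}. The first is the serializability of $\PSPACE$, which builds on \cite{CF}.

\begin{proposition}[{\cite{HLSVW}; see also \cite{GL}}]\label{p: serial}
For every language $L$ in $\PSPACE$ there are a deterministic finite automaton $\mathcal A$ over $\{0,1\}$, a polynomial $P$, and a $\{0,1\}$-valued function $g$ computable in logarithmic space, such that for every word $w$,
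\[
w\in L\iff\mathcal A\text{ accepts } g(w,z_0)\,g(w,z_1)\cdots g(w,z_{2^{P(|w|)}-1}),
\]
where $z_y$ is the binary expansion of $y$ with $P(|w|)$ digits.
\end{proposition}

\begin{proposition}[\cite{CDL}]\label{p: crt}
Given the first $k$ primes $\pi_1,\dots,\pi_k$ and the residues modulo these primes of an integer $y$ with $0\leq y<\pi_1\cdots\pi_k$, the binary expansion of $y$ can be computed in logarithmic space.
\end{proposition}

\begin{proposition}\label{p: automata}
Deciding whether a periodic automaton has an infinite run is $\PSPACE$-hard.
\end{proposition}

\begin{proof}
Let $L,\mathcal A,P,g$ be as in Proposition~\ref{p: serial}, and fix an input $w$. We set $k:=P(|w|)+1$ and $N:=\pi_1\cdots\pi_k$, so $N>2^{k-1}$. For $0\leq y<N$ we define the letter
\[
\kappa(y):=\begin{cases}g(w,z_y)&\text{if } y<2^{k-1},\\ \#&\text{if } y=2^{k-1},\\ \square&\text{otherwise,}\end{cases}
\]
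and we extend $\kappa$ to $\ZZ$ with period $N$. By Proposition~\ref{p: crt}, a deterministic machine computes $\kappa(y)$ in logarithmic space from $w$, the primes, and the residues of $y$. We write the residues in blocks of fixed width.

The machine has polynomially many configurations. Once $w$ is fixed, each of its steps depends on at most one residue of $y$. Taking its configurations, paired with a step counter, as nodes, we therefore obtain in polynomial time a branching program with layers $0,\dots,R$ and the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Layer $0$ consists of one node, the \emph{source}. Layer $R$ consists of the letters $0,1,\#,\square$.
\item Each node in a layer $j<R$ is labeled by a prime $\pi\in\{\pi_1,\dots,\pi_k\}$, and it has one edge to layer $j+1$ for each residue modulo $\pi$.
\item For every $y$, the path from the source that follows the residues of $y$ ends in $\kappa(y)$.
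\end{enumerate}
By adding idle layers, we may assume that $R$ is a prime larger than $\pi_k$. Then $R$ is invertible modulo $N$.

The states of our periodic automaton are the pairs $(q,b)$, where $q$ is a state of $\mathcal A$ and $b$ is a node in a layer $j<R$. Consider an edge from $b$ to $b'$ that belongs to the residue $a$ modulo $\pi$. It gives a transition out of $(q,b)$ with guard $(\pi,Ra+j)$. If $j<R-1$, this transition leads to $(q,b')$. If $j=R-1$, it leads to $(q',\text{source})$, where $q'$ is determined as follows.
\begin{itemize}
\item If $b'\in\{0,1\}$, then $q'$ is the state that $\mathcal A$ enters from $q$ on reading $b'$.
\item If $b'=\square$, then $q'=q$.
\item If $b'=\#$, then $q'$ is the initial state of $\mathcal A$. In this case the transition is included only if $q$ is accepting.
\end{itemize}

Suppose that a run is at the source at time $x$, and let $Ry\equiv x\bmod N$. It is in layer $j$ at time $x+j$, and $x+j$ satisfies $(\pi,Ra+j)$ iff $a\equiv y\bmod\pi$. So the run has to follow the residues of $y$ and process the letter $\kappa(y)$. It returns to the source at time $x+R$, which corresponds to $y+1$. The only obstacle that it can meet is the letter $\#$ in a non-accepting state.

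An infinite run therefore processes $\kappa(y),\kappa(y+1),\dots$, for some $y$. Between two consecutive letters $\#$, it runs $\mathcal A$ from its initial state on the word in Proposition~\ref{p: serial}, and it must end in an accepting state. So $w\in L$. Conversely, if $w\in L$, then there is an infinite run from time $0$ that starts at the source with the initial state of $\mathcal A$.
\end{proof}

\subsection{The lower bound}

A dataflow graph cannot block a transition whose guard fails. It can, however, advance the counter by one extra step in that case. Since \eqref{e: walks} takes a minimum over all walks, this is enough to detect infinite runs.

\begin{theorem}\label{t: throughput}
The throughput problem is $\PSPACE$-complete. Moreover, deciding whether $\Th(v)>1/2$ is $\PSPACE$-hard for live graphs in which all durations are $1$ and all rates and markings are written in unary. This holds both for graphs without loops and for graphs with a unit loop at every actor.
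\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{p: ratio}. For the lower bound, we take a periodic automaton with a non-empty set $Q$ of states, and we let $N$ be the least common multiple of its moduli. We construct a dataflow graph with one \emph{state actor} for each element of $Q$ and with the following \emph{auxiliary actors}.
\begin{itemize}
\item For each transition from $u$ to $u'$ with guard $(n,a)$, we add an actor with one arc from $u$ and one arc to $u'$. Choosing $b\equiv a-1\bmod n$ with $0\leq b<n$, we give these arcs the triples
\[
(n-1,\;n,\;b)\quad\text{and}\quad(n,\;n-1,\;3n-4-b).
\]
By Lemma~\ref{l: floors}, their maps are $\f_{n,b}$ and $\s^2\f_{n,b}^\ell$, and the product of these is $\s^2d_{n,a}$. It sends $x$ to $x+1$ if $x$ satisfies the guard, and to $x+2$ otherwise.
\item For each ordered pair $(u,u')$ of states, we add a \emph{detour} actor with one arc from $u$ and one arc to $u'$. These have the triples $(1,1,0)$ and $(1,1,2)$, so the product of their maps is $\s^2$.
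\end{itemize}
All durations are $1$. If desired, we add a unit loop, whose map is $\s$, at every actor; the argument below covers both versions.

The graph is strongly connected because of the detours. It is consistent, with $\nu=N(n-1)/n$ at a transition of modulus $n$ and $\nu=N$ at all other actors. Every cycle is a unit loop or passes through a state actor, and read from there its map is at least $\s$. So the graph is live, by Lemma~\ref{l: dead}.

We fix a state actor $v$ and write $|\gamma|$ for the number of arcs of a walk $\gamma$. By \eqref{e: walks}, $X_v(t)$ is the minimum of $f_\gamma(0)$ over the walks $\gamma$ that end in $v$ and have $|\gamma|=t+1$.

\underline{Claim 1.} If the automaton has an infinite run, then $\Th(v)\leq1/2$.

By periodicity, there is an infinite run from some time $x\geq0$. Let $\gamma$ follow its first $i$ transitions and then take a detour to $v$. Then $|\gamma|=2i+2$ and $f_\gamma(0)\leq f_\gamma(x)=x+i+2$. The claim follows by letting $i$ tend to infinity.

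\underline{Claim 2.} If the automaton has no infinite run, then $\Th(v)\geq\frac12+\frac1{12B+6}$, where $B:=N|Q|$.

There is no run with $B$ transitions. Indeed, such a run would visit some state at two times that are congruent modulo $N$, and the part in between could be repeated forever.

Let $\gamma$ be a walk that ends in $v$. We cut it into pieces at all of its visits to state actors, and we follow the value $0$ through the maps of these pieces. Note that the map on the arc from an auxiliary actor to a state actor is strictly increasing. There are three kinds of pieces.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A loop at a state actor. It has one arc and increases the value by $1$.
\item A passage through an auxiliary actor, with $j\geq0$ loops there. It has $j+2$ arcs and increases the value by at least $j+1$.
\item At most one initial piece that starts at an auxiliary actor, with $j\geq0$ loops there. It has $j+1$ arcs and ends with a value of at least $j$.
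\end{enumerate}
We call a piece \emph{exact} if it has two arcs, is of the second kind, and increases the value by exactly $1$. This happens precisely when it passes through a transition, without loops, and the current value satisfies the guard. So consecutive exact pieces form a run, and there are never $B$ of them in a row.

Every other piece of the first two kinds increases the value by at least $2/3$ times its number of arcs. The same holds for the initial piece, up to a loss of at most $1$. Let $M$ be the total number of arcs in the pieces that are not exact. Then
\[
f_\gamma(0)\geq\frac{|\gamma|-M}{2}+\frac{2M}{3}-1=\frac{|\gamma|}{2}+\frac M6-1 .
\]
The exact pieces form at most $M+1$ blocks, each with fewer than $B$ pieces. Hence $|\gamma|\leq M+2B(M+1)$, that is, $M\geq(|\gamma|-2B)/(2B+1)$. Substituting this above and letting $|\gamma|$ tend to infinity proves Claim~2.

By the two claims, the automaton has no infinite run iff $\Th(v)>1/2$, and also iff $\Th(v)\geq\frac12+\frac1{12B+6}$. The last number has polynomially many digits. The theorem now follows from Proposition~\ref{p: automata}, since $\PSPACE$ is closed under complement.
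\end{proof}

Approximation does not remove the difficulty, even on a single cycle.

\begin{corollary}
Unless $\mathsf P=\NP$, no polynomial-time algorithm approximates the throughput within any multiplicative factor, even on single cycles with unit durations and with rates and markings written in unary.
\end{corollary}

\begin{proof}
Give all actors of the cycle in the proof of Theorem~\ref{t: live} duration $1$, and let $v$ be the tail of its first arc. By \eqref{e: walks}, $X_v(2Kj-1)=h^j(0)$ for all $j\geq1$. If $\Phi$ is satisfiable, these values are bounded by any non-negative fixed point of $h$, so $\Th(v)=0$. Otherwise $h^j(0)\geq j$, so $\Th(v)\geq1/(2K)$. A multiplicative approximation would distinguish the two cases.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t: throughput} uses the choice between different walks in an essential way. We do not know whether the throughput problem is $\PSPACE$-hard on a single cycle.
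\end{remark}

\begin{thebibliography}{00}

\bibitem{BHMM}
A. Benabid-Najjar, C. Hanen, O. Marchetti, and A. Munier-Kordon. Periodic schedules for bounded timed weighted event graphs. IEEE Trans. Automat. Control 57 (2012), 1222--1232.

\bibitem{BL}
A. Bj\"orner and L. Lov\'asz. Chip-firing games on directed graphs. J. Algebraic Combin. 1 (1992), 305--328.

\bibitem{BLS}
A. Bj\"orner, L. Lov\'asz, and P. W. Shor. Chip-firing games on graphs. European J. Combin. 12 (1991), 283--291.

\bibitem{CF}
J.-Y. Cai and M. Furst. PSPACE survives constant-width bottlenecks. Internat. J. Found. Comput. Sci. 2 (1991), 67--76.

\bibitem{CDL}
A. Chiu, G. Davida, and B. Litow. Division in logspace-uniform $\mathrm{NC}^1$. Theor. Inform. Appl. 35 (2001), 259--275.

\bibitem{CHEP}
F. Commoner, A. W. Holt, S. Even, and A. Pnueli. Marked directed graphs. J. Comput. System Sci. 5 (1971), 511--523.

\bibitem{CHB}
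B. Cottenceau, L. Hardouin, and J.-L. Boimond. Modeling and control of weight-balanced timed event graphs in dioids. IEEE Trans. Automat. Control 59 (2014), 1219--1231.

\bibitem{Dh}
D. Dhar. Self-organized critical state of sandpile automaton models. Phys. Rev. Lett. 64 (1990), 1613--1616.

\bibitem{Er}
K. Eriksson. No polynomial bound for the chip firing game on directed graphs. Proc. Amer. Math. Soc. 112 (1991), 1203--1205.

\bibitem{FL}
M. Farrell and L. Levine. CoEulerian graphs. Proc. Amer. Math. Soc. 144 (2016), 2847--2860.

\bibitem{GG}
N. Galatos and I. Gallardo. Generation and decidability for periodic $\ell$-pregroups. J. Algebra 669 (2025), 301--340.

\bibitem{GS}
N. Galatos and S. Santschi. Axiomatizing small varieties of periodic $\ell$-pregroups. arXiv:2503.18660, 2025.

\bibitem{GS2}
N. Galatos and S. Santschi. Proper varieties of distributive $\ell$-pregroups are periodic. arXiv:2610.16775, 2026.

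\bibitem{GJ}
M. R. Garey and D. S. Johnson. Computers and intractability. W. H. Freeman, San Francisco, 1979.

\bibitem{Gh}
A. H. Ghamarian, M. C. W. Geilen, S. Stuijk, T. Basten, et al. Throughput analysis of synchronous data flow graphs. Proc. 6th International Conference on Application of Concurrency to System Design, IEEE, 2006, 25--36.

\bibitem{GL}
S. G\"oller and M. Lohrey. Branching-time model checking of one-counter processes and timed automata. SIAM J. Comput. 42 (2013), 884--923.

\bibitem{HLSVW}
U. Hertrampf, C. Lautemann, T. Schwentick, H. Vollmer, and K. W. Wagner. On the power of polynomial time bit-reductions. Proc. 8th Structure in Complexity Theory Conference, IEEE, 1993, 200--207.

\bibitem{HLW}
A. E. Holroyd, L. Levine, and P. Winkler. Abelian logic gates. Combin. Probab. Comput. 28 (2019), 388--422.

\bibitem{HKT}
B. Hujter, V. Kiss, and L. T\'othm\'er\'esz. On the complexity of the chip-firing reachability problem. Proc. Amer. Math. Soc. 145 (2017), 3343--3356.

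\bibitem{KM}
R. M. Karp and R. E. Miller. Properties of a model for parallel computations: determinacy, termination, queueing. SIAM J. Appl. Math. 14 (1966), 1390--1411.

\bibitem{La}
J. C. Lagarias. The computational complexity of simultaneous Diophantine approximation problems. SIAM J. Comput. 14 (1985), 196--209.

\bibitem{LM}
E. A. Lee and D. G. Messerschmitt. Static scheduling of synchronous data flow programs for digital signal processing. IEEE Trans. Comput. C-36 (1987), 24--35.

\bibitem{MM}
O. Marchetti and A. Munier-Kordon. A sufficient condition for the liveness of weighted event graphs. European J. Oper. Res. 197 (2009), 532--540.

\bibitem{Pa}
C. H. Papadimitriou. On the complexity of integer programming. J. ACM 28 (1981), 765--768.

\bibitem{Re}
R. Reiter. Scheduling parallel computations. J. ACM 15 (1968), 590--599.

\bibitem{SM}
L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. Proc. 5th ACM Symposium on Theory of Computing, 1973, 1--9.

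\bibitem{Ta}
G. Tardos. Polynomial bound for a chip firing game on graphs. SIAM J. Discrete Math. 1 (1988), 397--398.

\bibitem{TCCS}
E. Teruel, P. Chrzastowski-Wachtel, J. M. Colom, and M. Silva. On weighted T-systems. Application and Theory of Petri Nets 1992, Lecture Notes in Comput. Sci. 616, Springer, Berlin, 1992, 348--367.

\bibitem{To}
L. T\'othm\'er\'esz. Rotor-routing reachability is easy, chip-firing reachability is hard. European J. Combin. 101 (2022), 103466.

\end{thebibliography}
\end{document}
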